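\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\hg}[4]{{}_{2}F_{1}\left(\begin{matrix}#1,&#2\\&#3\end{matrix}
\,\bigg\vert\,#4\right)}
\newcommand{\fp}{\mathbb{F}_p}
\newcommand{\fpc}{\mathbb{F}_p^{\times}}
\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqc}{\mathbb{F}_q^{\times}}
\newcommand{\fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Hypergeometric functions by counting roots]{Hypergeometric functions
over $\fq$ and traces of Frobenius: a proof by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuselier expressed the trace of Frobenius on an elliptic curve of
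$j$-invariant $\frac{1728}{t}$ as a finite field ${}_2F_1$ whose upper
parameters have order $12$. We prove her formula directly from the
definitions, over every $\fq$ with $q\equiv1\pmod{12}$, by examining the roots
of one quadratic and one cubic equation. Gauss sums, the Hasse--Davenport
relation and hypergeometric transformation laws are not needed. We also give
short derivations of her formulas for traces of Hecke operators in level $1$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Let $\fq$ be a finite field. Every multiplicative character of $\fq$, including
the trivial character $\varepsilon$, is given the value $0$ at $0$. For two
characters $A$ and $B$, put
\begin{equation}\label{binom}
J(A,B)=\sum_{x\in\fq}A(x)B(1-x),\qquad
\binom{A}{B}=\frac{B(-1)}{q}J(A,\overline{B}).
\end{equation}
Greene built an analogue of Gauss's hypergeometric series from these symbols.

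\begin{defn}[\cite{Gr87}, Defn. 3.10]\label{hgdef}
For characters $A,B,C$ of $\fqc$ and $t\in\fq$,
$$\hg{A}{B}{C}{t}=\frac{q}{q-1}\sum_{\chi}
\binom{A\chi}{\chi}\binom{B\chi}{C\chi}\chi(t),$$
where $\chi$ runs over all characters of $\fqc$.
\end{defn}

From now on $q\equiv1\pmod{12}$, $\xi$ is any character of order $12$, and
$\phi=\xi^6$ is the quadratic character. For an elliptic curve $E/\fq$ write
$a(E)=q+1-\#E(\fq)$. For $t\in\fq\setminus\{0,1\}$, the curve
$$E_t:\ y^2=4x^3-\frac{27}{1-t}x-\frac{27}{1-t}$$
is elliptic, with $j$-invariant $\frac{1728}{t}$, and we set $a(t,q)=a(E_t)$.

Our main purpose is to give an elementary proof of the next theorem. It is due
to Fuselier \cite[Thm.~1.2]{Fu10} when $q$ is prime. The extension to prime
powers comes from work of Lennon \cite{Le11}; see \cite[\S4]{Fu13}.

\begin{theorem}\label{main}
For every prime power $q\equiv1\pmod{12}$, every character $\xi$ of $\fqc$ of
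order $12$, and every $t\in\fq\setminus\{0,1\}$,
$$q\,\hg{\xi}{\xi^5}{\varepsilon}{t}=-\phi(2)\,\xi^{-3}(1-t)\,a(t,q).$$
\end{theorem}

The left side is a character sum over the hyperbola $(1-x)(1-y)=t$. We cut this
hyperbola by the lines through the origin, which leads to a quadratic equation.
The right side is a character sum over the values of a cubic polynomial, whose
fibers we count by Cardano's formula. Both computations end at the same sum in
one variable. The only facts we take for granted are the orthogonality of
characters and the basic structure of finite fields.

Fuselier also related the curves $E_t$ to the trace $\Tr_k(\Gamma,p)$ of the
$p$th Hecke operator on cusp forms of weight $k$ for $\Gamma=SL_2(\Z)$. For even
$k\geq2$, let
$$G_k(s,p)=\sum_{j=0}^{k/2-1}(-1)^j\binom{k-2-j}{j}p^js^{k-2j-2}.$$

\begin{theorem}[\cite{Fu10}, Thm. 1.3]\label{hecke}
Let $p\equiv1\pmod{12}$ be prime, and choose any integers with
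$p=a^2+b^2=c^2-cd+d^2$. Put
$$\lambda(k,p)=\frac{G_k(2a,p)+G_k(2b,p)}{2}
+\frac{G_k(c+d,p)+G_k(2c-d,p)+G_k(c-2d,p)}{3}.$$
For all even $k\geq4$,
$$\Tr_k(\Gamma,p)=-1-\lambda(k,p)-\sum_{t=2}^{p-1}G_k(a(t,p),p).$$
\end{theorem}

The two theorems together yield a recursion in the weight.

\begin{theorem}[\cite{Fu10}, Thm. 1.4]\label{recursion}
Let $q=p\equiv1\pmod{12}$ be prime, let $m\geq1$, and put
$b_i=p^{m-i}\bigl[\binom{2m}{m-i}-\binom{2m}{m-i-1}\bigr]$. Then
\begin{align*}
\Tr_{2m+2}(\Gamma,p)={}&-1-\lambda(2m+2,p)+b_0(p-2)\\
&-\sum_{t=2}^{p-1}p^{2m}\phi^m(1-t)\,\hg{\xi}{\xi^5}{\varepsilon}{t}^{2m}\\
&-\sum_{i=1}^{m-1}b_i\bigl(1+\lambda(2i+2,p)+\Tr_{2i+2}(\Gamma,p)\bigr).
\end{align*}
\end{theorem}

Our proof of Theorem \ref{main} is self-contained. Our proof of Theorem
\ref{hecke} rests, as the original does, on the Eichler--Selberg trace formula
and on the count of elliptic curves by class numbers. There we shorten only the
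passage from these classical results to the stated formula.

Section \ref{history1} compares our approach with earlier ones. Section
\ref{prelim} contains the two lemmas on roots, from which Theorem \ref{main} is
deduced in Section \ref{proof1}. Sections \ref{history2}--\ref{proof3} treat the
Hecke operators, and Section \ref{tau} specializes to Ramanujan's
$\tau$-function.

\section{Earlier Work: Hypergeometric Functions and Elliptic Curves}
\label{history1}

Formulas of the type of Theorem \ref{main} were found by Koike \cite{Ko92} and
Ono \cite{On98} for parameters of order at most $2$. In the case of the Legendre
family, the Euler-type character sum for ${}_2F_1$ is visibly a point count on
the curve. With parameters of order $12$ this is no longer so.

Fuselier \cite{Fu10} bridges the gap by Fourier analysis. She detects points with
an additive character and expands the resulting sums in Gauss sums. She then
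transforms the ${}_2F_1$ by $t\mapsto1-t$, expands it in Gauss sums as well,
applies the Hasse--Davenport product relation in degrees $2$ and $3$, and corrects
for a degenerate term. Lennon \cite{Le11} uses this method for all curves with
$j\neq0,1728$, and Barman and Kalita \cite{BK13} recover Lennon's formula from a
count on hyperelliptic curves. Gauss sums and the Hasse--Davenport relation also
underlie the general point counts of Beukers, Cohen and Mellit \cite{BCM15}.

We use instead two elementary facts, both of them classical. Lemma
\ref{quadratic} is the identity behind the evaluation of Sali\'e's sum; see
Williams \cite{Wi70,Wi71} for that evaluation and for the technique of summing
over the fibers of a quadratic map. Lemma \ref{cubic} is Cardano's formula over a
finite field, and is a form of Dickson's criterion for cubics \cite{Di06}. Its
additive Fourier transform is the identity of Duke and Iwaniec \cite{DI93} between
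cubic and Kloosterman sums. The lemmas take the place of the two cases of the
Hasse--Davenport relation (compare \cite{Du92,GS86}), and Proposition
\ref{hgprop} below may be viewed as a special quadratic transformation in the
sense of \cite{Gr87,FLRST}. Our contribution is the observation that the two
lemmas, applied directly to the two sides of Theorem \ref{main}, already prove
it. We are not aware of an earlier proof along these lines.

\section{Preliminaries on Quadratic and Cubic Equations}\label{prelim}

A sum indexed by an equation runs over its distinct solutions in $\fq$, without
multiplicity. By orthogonality, an element $w\in\fq$ has $1+\phi(w)$ square roots
in $\fq$, and it has $1+\rho(w)+\overline{\rho}(w)$ cube roots, where $\rho$ is
either character of order $3$. In particular,
\begin{equation}\label{count}
a(E)=-\sum_{x\in\fq}\phi(f(x))\qquad\text{for } E:y^2=f(x),\ \deg f=3.
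\end{equation}

\begin{lemma}\label{quadratic}
For $S\in\fq$ and $P\in\fqc$,
$$\sum_{x^2-Sx+P=0}\phi(x)=\sum_{r^2=P}\phi(S+2r).$$
\end{lemma}

\begin{proof}
If $P$ is not a square, the right side is empty, and the left side is either
empty or has two terms with product $\phi(P)=-1$. Both sides vanish.

Let $P=r^2$, so that the quadratic has discriminant $(S+2r)(S-2r)$. If it has no
root in $\fq$, this product is not a square, and again both sides vanish. If it
has a root $x$, then the other root is $r^2/x$, and
$$S\pm2r=\frac{(x\pm r)^2}{x}.$$
So both sides equal $2\phi(x)$ when $x\neq\pm r$, and both equal $\phi(x)$ when
$x=\pm r$.
\end{proof}

\begin{lemma}\label{cubic}
Let $\rho$ be a character of order $3$. For $S\in\fq$ and $z\in\fqc$,
$$\#\{u\in\fq:u^3-3zu=S\}=1+\sum_{w^2-Sw+z^3=0}\rho(w).$$
\end{lemma}

\begin{proof}
Let $w$ and $w'=z^3/w$ be the roots of the quadratic in $\fqbar$. If $w=w'$, then
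$w=S/2\in\fq$, and $v=w/z$ satisfies $v^2=z$ and $v^3=w$. Hence $\rho(w)=1$ and
$u^3-3zu-S=(u-2v)(u+v)^2$, so both sides equal $2$.

Suppose $w\neq w'$. Each $u\in\fqbar$ can be written as $v+z/v$, with $v$ unique
up to $v\leftrightarrow z/v$, and then
$$u^3-3zu=v^3+z^3/v^3.$$
The roots of the cubic are therefore the three distinct elements $v+z/v$ with
$v^3=w$. Such a root lies in $\fq$ exactly when $v^q=v$ or $v^q=z/v$.

If $w\in\fq$, the second alternative is impossible, since cubing it gives $w=w'$.
So we are counting the cube roots of $w$ in $\fq$, and their number is
$1+\rho(w)+\overline{\rho}(w)=1+\rho(w)+\rho(w')$.

If $w\notin\fq$, the first alternative is impossible, and $w^{q+1}=ww'=z^3$. As
$3\nmid q+1$, the map $v\mapsto v^{q+1}$ is a bijection from the cube roots of $w$
to those of $z^3$. Exactly one $v$ is sent to $z$, so both sides equal $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof1}

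Fix $t\in\fq\setminus\{0,1\}$ and put $z=1-t$. We express first the trace of
Frobenius, and then the hypergeometric function, in terms of
$$K=\sum_{r\in\fqc}\xi^4(r)\,\phi\Bigl(\frac{r}{z}+\frac{1}{r}+2\Bigr).$$

\begin{prop}\label{traceprop}
We have $a(t,q)=-\phi(2)\,\xi^{10}(z)\,K$.
\end{prop}

\begin{proof}
The substitution $x=-3u/(2z)$ gives
$$4x^3-\frac{27}{z}x-\frac{27}{z}=-\frac{27}{2z^3}\,(u^3-3zu+2z^2).$$
The field $\fq$ contains a primitive cube root of unity $\zeta$, so
$-3=(2\zeta+1)^2$ is a square. Thus \eqref{count} reads
$$a(t,q)=-\phi(2z)\sum_{u\in\fq}\phi(u^3-3zu+2z^2).$$
Group the terms according to $S=u^3-3zu$ and apply Lemma \ref{cubic} with
$\rho=\xi^4$. The term $1$ contributes $\sum_S\phi(S+2z^2)=0$, and each
$w\in\fqc$ occurs for the single value $S=w+z^3/w$. Hence
$$a(t,q)=-\phi(2z)\sum_{w\in\fqc}\xi^4(w)\,\phi\Bigl(w+\frac{z^3}{w}+2z^2\Bigr).$$
With $w=zr$ the last sum becomes $\xi^4(z)K$, and $\phi\xi^4=\xi^{10}$.
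\end{proof}

\begin{prop}\label{hgprop}
We have $q\,\hg{\xi}{\xi^5}{\varepsilon}{t}=\xi^{7}(z)\,K$.
\end{prop}

\begin{proof}
Replacing $x$ by $1/x$ in \eqref{binom} shows that
$$\binom{A\chi}{\chi}=\frac1q\sum_{x\neq0,1}\overline{A}(x)\overline{\chi}(1-x).$$
Insert this in Definition \ref{hgdef}, for $A=\xi$ and for $A=\xi^5$, and sum over
$\chi$. By orthogonality, and because $\overline{\xi}=\phi\xi^5$,
$$q\,\hg{\xi}{\xi^5}{\varepsilon}{t}
=\sum_{\substack{x,y\in\fqc\\(1-x)(1-y)=t}}\phi(x)\,\xi^5(x/y).$$
On the line $y=x/w$, where $w\in\fqc$, the condition $(1-x)(1-y)=t$ becomes
$x^2-(1+w)x+zw=0$, and the roots of this equation are nonzero. Lemma
\ref{quadratic} now gives
\begin{align*}
q\,\hg{\xi}{\xi^5}{\varepsilon}{t}
&=\sum_{w\in\fqc}\xi^5(w)\sum_{x^2-(1+w)x+zw=0}\phi(x)\\
&=\sum_{w\in\fqc}\xi^5(w)\sum_{r^2=zw}\phi(1+w+2r)\\
&=\sum_{r\in\fqc}\xi^5\Bigl(\frac{r^2}{z}\Bigr)\,\phi(r)\,
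\phi\Bigl(\frac{r}{z}+\frac1r+2\Bigr).
\end{align*}
This is $\xi^7(z)K$, since $\xi^{-5}=\xi^7$ and $\xi^{10}\phi=\xi^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{traceprop} and \ref{hgprop}, both sides of the asserted
identity equal $\xi^7(z)K$.
\end{proof}

\section{Earlier Work: Elliptic Curves and Modular Forms}\label{history2}

Ihara \cite{Ih67} and Birch \cite{Bi68} connected traces of Hecke operators in
level $1$ with point counts, by observing that the same class numbers occur in
both. Fuselier \cite{Fu10} uses Schoof's unweighted count of isomorphism classes
\cite{Sc87}. She converts between weighted and unweighted class numbers, treats
each power of $a(t,p)$ separately, and quotes a case analysis from her thesis for
$j=0$ and $j=1728$. She extended the result to all $p>3$ in \cite{Fu13}. Hoffman,
Li, Long and Tu \cite{HLLT} obtain formulas of this kind for several triangle
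groups from $\ell$-adic cohomology and rigidity.

We follow Birch in summing over Weierstrass equations. The weights then agree
automatically, and the curves with $j=0,1728$ are handled together by the
standard Jacobi sum computation (compare \cite[Ch.~18]{IR90}).

\section{Proof of Theorem \ref{hecke}}\label{proof2}

For the rest of the paper $q=p\equiv1\pmod{12}$ is prime. Let $H(N)$ be the
Hurwitz class number. It counts the $\Gamma$-classes of positive definite integral
binary quadratic forms of discriminant $-N$, the classes of multiples of $x^2+y^2$
and $x^2+xy+y^2$ having weights $\frac12$ and $\frac13$. For
$(g_2,g_3)\in\fp^2$ with $g_2^3\neq27g_3^2$, let $E(g_2,g_3)$ be the curve
$y^2=4x^3-g_2x-g_3$. We quote two classical theorems.

\begin{theorem}[Eichler, Selberg; see \cite{Za76}]\label{ES}
For even $k\geq4$,
$$\Tr_k(\Gamma,p)=-1-\frac12\sum_{s\in\Z,\ s^2<4p}G_k(s,p)\,H(4p-s^2).$$
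\end{theorem}

\begin{theorem}[Hasse, Deuring; see \cite{Co89}, \S14]\label{deuring}
For $s\in\Z$, the number of pairs $(g_2,g_3)$ as above with $a(E(g_2,g_3))=s$ is
$\frac{p-1}{2}H(4p-s^2)$ if $s^2<4p$, and is $0$ otherwise.
\end{theorem}

The term $\lambda(k,p)$ will come from the pairs with $g_2g_3=0$.

\begin{lemma}\label{cm}
As $g$ runs over $\fpc$, the trace $a(E(g,0))$ takes the values $\pm2a,\pm2b$
equally often, and $a(E(0,g))$ takes the values $\pm(c+d),\pm(2c-d),\pm(c-2d)$
equally often. No other values occur.
\end{lemma}

\begin{proof}
Let $\omega=e^{2\pi i/3}$, and let $(E,\rho,R,\alpha)$ stand for either
$$(E(g,0),\ \xi^3,\ \Z[i],\ a+bi)\qquad\text{or}\qquad
(E(0,g),\ \xi^4,\ \Z[\omega],\ c+d\omega).$$
In the first case, write $\phi(4x^3-gx)=\rho(x^2)\phi(4x^2-g)$ and group the terms
of \eqref{count} by $v=x^2$. In the second, group them by $v=x^3$. In both cases
$$a(E)=-\sum_{v\in\fp}\bigl(\rho(v)+\overline{\rho}(v)\bigr)\phi(4v-g)
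=-2\operatorname{Re}\bigl((\rho\phi)(g/4)\,J(\rho,\phi)\bigr),$$
where the last step replaces $v$ by $gv/4$ and uses $\phi(-1)=1$.

Since $\rho$, $\phi$ and $\rho\phi$ are nontrivial, $J(\rho,\phi)\in R$ has norm
$p$ \cite[\S8.3]{IR90}. By unique factorization it is a unit times $\alpha$ or
$\overline{\alpha}$. The character $\rho\phi$ has order $4$ or $6$ respectively,
so it maps $\fpc$ onto $R^\times$. Therefore $a(E)$ is evenly distributed over the
numbers $2\operatorname{Re}(\eta\alpha)$ with $\eta\in R^\times$, and these are
the values listed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hecke}]
Theorems \ref{ES} and \ref{deuring} give
\begin{equation}\label{average}
-1-\Tr_k(\Gamma,p)=\frac{1}{p-1}\sum_{g_2^3\neq27g_3^2}
G_k\bigl(a(E(g_2,g_3)),p\bigr).
\end{equation}
The polynomial $G_k(s,p)$ is even in $s$. By Lemma \ref{cm}, the pairs with
$g_2g_3=0$ thus contribute $\lambda(k,p)$ to the right side of \eqref{average}.
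Every other pair is uniquely of the form
$$(g_2,g_3)=\Bigl(\frac{27u^2}{1-t},\frac{27u^3}{1-t}\Bigr),\qquad
u\in\fpc,\quad t\in\fp\setminus\{0,1\},$$
namely with $u=g_3/g_2$ and $1-t=27g_3^2/g_2^3$. Replacing $x$ by $ux$ in
\eqref{count} shows that $a(E(g_2,g_3))=\phi(u)a(t,p)$. So these pairs contribute
$\sum_{t=2}^{p-1}G_k(a(t,p),p)$.
\end{proof}

\section{Proof of Theorem \ref{recursion}}\label{proof3}

The $G_k$ are rescaled Chebyshev polynomials: if $s=x+y$ and $p=xy$, then
$(x-y)G_{2i+2}(s,p)=x^{2i+1}-y^{2i+1}$. By the binomial theorem,
$$(x-y)(x+y)^{2m}=\sum_{i=0}^m\left[\binom{2m}{m-i}-\binom{2m}{m-i-1}\right]
(xy)^{m-i}\bigl(x^{2i+1}-y^{2i+1}\bigr).$$
Division by $x-y$ gives the identity, also used in \cite{Fu10},
\begin{equation}\label{powers}
s^{2m}=\sum_{i=0}^mb_i\,G_{2i+2}(s,p).
\end{equation}

\begin{proof}[Proof of Theorem \ref{recursion}]
Take $s=a(t,p)$ in \eqref{powers} and sum over $t$. Since $G_2=1$, Theorem
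\ref{hecke} yields
\begin{equation}\label{moments}
\sum_{t=2}^{p-1}a(t,p)^{2m}
=b_0(p-2)-\sum_{i=1}^mb_i\bigl(1+\lambda(2i+2,p)+\Tr_{2i+2}(\Gamma,p)\bigr).
\end{equation}
Squaring the identity of Theorem \ref{main} gives
\begin{equation}\label{square}
a(t,p)^2=p^2\phi(1-t)\,\hg{\xi}{\xi^5}{\varepsilon}{t}^2.
\end{equation}
Substitute \eqref{square} in \eqref{moments} and solve for $\Tr_{2m+2}(\Gamma,p)$,
using $b_m=1$.
\end{proof}

\section{A Corollary for $\tau(p)$}\label{tau}

The cusp forms of weight $12$ for $\Gamma$ are the multiples of $\Delta$, so
$\Tr_{12}(\Gamma,p)=\tau(p)$. Fuselier's formula in tenth powers can therefore be
read off in one step.

\begin{corollary}[\cite{Fu10}]
With $p,a,b,c,d$ as in Theorem \ref{hecke},
\begin{align*}
\tau(p)={}&42p^6-90p^4-75p^3-35p^2-9p-1-2^9(a^{10}+b^{10})\\
&-\frac13\bigl((c+d)^{10}+(2c-d)^{10}+(c-2d)^{10}\bigr)\\
&-p^{10}\sum_{t=2}^{p-1}\phi(1-t)\,\hg{\xi}{\xi^5}{\varepsilon}{t}^{10}.
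\end{align*}
\end{corollary}

\begin{proof}
For $m=5$ we have $(b_0,\dots,b_5)=(42p^5,90p^4,75p^3,35p^2,9p,1)$. As
$\lambda(2,p)=2$, identity \eqref{powers} shows that
$$2b_0+\sum_{i=1}^5b_i\lambda(2i+2,p)
=2^9(a^{10}+b^{10})+\frac{(c+d)^{10}+(2c-d)^{10}+(c-2d)^{10}}{3}.$$
Insert this and \eqref{square} in \eqref{moments}, and recall that $\Gamma$ has no
nonzero cusp forms of weight less than $12$.
\end{proof}

\end{document}
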